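\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}

\begin{document}

\begin{center}
{\bf\Large Short proofs of two theorems\\[3pt] on automorphic orbits in free groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
\noindent{\sc Abstract.} Myasnikov and Shpilrain proved that the sizes of finite orbits of automorphisms of $F_n$ are exactly the orders of torsion elements of $\Aut(F_n)$. They also proved that an automorphic orbit in $F_2$ contains only polynomially many words of minimum length. We give short, self-contained proofs of both theorems.

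For the first, a Hilbert space argument replaces the Bestvina--Handel theorem. For the second, a recurrence for the change in length under a Nielsen move gives a quadratic bound, without peak reduction. The sharp bound $8m^2-40m$ of Cooper and Rowland follows with little extra work.
\end{quotation}

\sect{1. Introduction}

Fix $n\ge2$ and a basis $x_1,\dots,x_n$ of the free group $F_n$. For $\phi\in\Aut(F_n)$ and $u\in F_n$, put $\Orb_\phi(u)=\{u,\phi(u),\phi^2(u),\dots\}$. The first of the two main theorems of Myasnikov and Shpilrain \cite{MS} says which finite sizes such a set can have.

\head{Theorem 1.1.} A positive integer $k$ is the cardinality of some orbit $\Orb_\phi(u)$ in $F_n$ if and only if $\Aut(F_n)$ has an element of order $k$.
\medskip

In \cite{MS} the ``only if'' part is deduced, following Levitt, from the theorem of Bestvina and Handel that $\Fix(\phi)$ has rank at most $n$. All the difficulty lies in that theorem, and the proofs of it known to us use relative train tracks \cite{BH,DV} or actions on $\mathbb R$-trees \cite{GLL}.

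We prove the required rank bound directly, from the Nielsen--Schreier basis of a subgroup and elementary facts about Hilbert space. If there were too many independent periodic elements, their paths in the Cayley tree would satisfy a linear relation with square-summable coefficients. This relation can be chosen invariant under a power of $\phi$. It is then supported on periodic elements, and there no relation is possible.

The ingredients are classical. Lemma 2.1 below is the basic inequality for von Neumann dimension \cite{Luck}, and identity (1) is the chain rule of Fox calculus. That invariant square-summable functions vanish on infinite orbits is familiar from ergodic theory \cite{Halmos}. The closest work is that of Antol\'\i n and Jaikin-Zapirain \cite{AJ,J} on $L^2$-independent subgroups, which are defined by the injectivity of an operator like our $T$. Fixed subgroups are $L^2$-independent by \cite{J} and \cite{DV}, but that deduction rests on the Bestvina--Handel theory. To our knowledge, the direct argument given here is new.

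\smallskip
The second theorem concerns the whole group $\Aut(F_2)$. Call $u$ {\it minimal} if no automorphism shortens it, and let $A(u)$ be the set of automorphic images of $u$ of length $|u|$. It is shown in \cite{MS} that $|A(u)|$ is bounded by a polynomial in $|u|$. We prove this in the following form.

\head{Theorem 1.2.} If $u\in F_2$ is minimal of length $m\ge1$, then $|A(u)|\le 8m(2m+1)$.

\head{Corollary 1.3.} Whitehead's algorithm for $F_2$ runs in time polynomial in the length of its input.
\medskip

The argument in \cite{MS} counts integer matrices when $u\notin[F_2,F_2]$, and uses a separate induction when $u\in[F_2,F_2]$. Khan \cite{K1} obtained a quadratic bound through a detailed study of the graph of length-preserving moves. Cooper and Rowland \cite{CR} shortened and sharpened his analysis: starting from Whitehead's peak reduction theorem, they classified the graphs of minimal words into ten types. Recently Khan \cite{K2} described the graph of a whole orbit by means of the tree of $GL_2(\mathbb Z)$.

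Our proof uses only Nielsen's generators of $\Aut(F_2)$, and needs neither peak reduction nor a classification of graphs. The effect of a move on syllables, and the special role of alternating words, already appear in \cite{CR}. What shortens the proof is the recurrence in Lemma 3.2, which we use in the way Conway \cite{Conway} uses his climbing lemma for quadratic forms.

The same recurrence gives two known refinements. Part (a) below was conjectured in \cite{MS} and settled in \cite{CR}. Part (b) is the extension to non-minimal words noted in \cite{MS}.

\head{Proposition 1.4.} {\bf (a)} For $m\ge9$, the maximum of $|A(u)|$ over minimal $u\in F_2$ of length $m$ is $8m^2-40m$.

\noindent{\bf (b)} For $m\ge1$, every element of $F_2$ has at most $384m^4$ cyclically reduced automorphic images of length $m$.
\medskip

Theorems 1.1 and 1.2 are proved, independently of each other, in Sections 2 and 3. Proposition 1.4 is proved in Section 4.

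\sect{2. Finite orbits}

Write $F=F_n$. Let $V_r$ be the Hilbert space with orthonormal basis $\xi_{g,i}$, where $g\in F$ and $1\le i\le r$. An element $f\in F$ and an automorphism $\psi$ act on $V_r$ by the unitary operators
$$f\xi_{g,i}=\xi_{fg,i},\qquad \psi_*\xi_{g,i}=\xi_{\psi(g),i}.$$

\head{Lemma 2.1.} If a bounded operator $T:V_r\to V_n$ is injective and commutes with $F$, then $r\le n$.

\head{Proof.} The operator $R=(T^*T)^{1/2}$ commutes with $F$ and satisfies $\|Rv\|=\|Tv\|$. Being self-adjoint and injective, it has dense range. So $Rv\mapsto Tv$ extends to an isometry $W:V_r\to V_n$ commuting with $F$, and
\begin{align*}
r=\sum_i\|W\xi_{1,i}\|^2&=\sum_{i,j,g}|\langle W\xi_{1,i},\xi_{g,j}\rangle|^2\\
&=\sum_{i,j,g}|\langle \xi_{g^{-1},i},W^*\xi_{1,j}\rangle|^2=\sum_j\|W^*\xi_{1,j}\|^2\le n.\qquad\Box
\end{align*}

\head{Proposition 2.2.} For $\phi\in\Aut(F)$, the subgroup $P$ of elements with finite $\phi$-orbit has rank at most $n$.

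\head{Proof.} Identify $\xi_{g,j}\in V_n$ with the edge from $g$ to $gx_j$ in the Cayley tree $\Gamma$ of $F$. Let $[f,g]\in V_n$ be the signed sum of the edges on the path from $f$ to $g$, so that $[f,g]+[g,h]=[f,h]$. Any $h_1,\dots,h_r\in F$ define an operator
$$T:V_r\to V_n,\qquad T\xi_{g,i}=[g,gh_i],$$
which commutes with $F$. It is bounded, being a finite signed sum of operators that send $\xi_{g,i}$ to $\xi_{gs,j}$, for fixed $i,j,s$, and kill the other basis vectors.

Choose a maximal tree in the quotient graph $P\backslash\Gamma$. The edges outside it give the Nielsen--Schreier basis of $P$. Suppose that the rank of $P$ exceeds $n$, and define $T$ using $r=n+1$ elements $h_1,\dots,h_r$ of this basis.

\smallskip
{\it Step 1: $T$ kills no nonzero vector of the form $c=\sum_{p\in P,\,i}c_{p,i}\,\xi_{p,i}$.} The path from $1$ to $h_i$ contains exactly one edge $E_i$ whose image lies outside the maximal tree, and these images are different for different $i$. Since $P$ acts freely on edges, the edge $pE_i$ occurs in $[p',p'h_{i'}]$, for $p,p'\in P$, only when $(p',i')=(p,i)$. Hence the coefficient of $pE_i$ in $Tc$ is $\pm c_{p,i}$.

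\smallskip
{\it Step 2: $T$ does kill such a vector.} Let $\psi$ be a positive power of $\phi$ that fixes $h_1,\dots,h_r$. Define $S:V_n\to V_n$ by $S\xi_{g,j}=[\psi(g),\psi(gx_j)]$. This operator is bounded, since it is $\psi_*$ followed by the operator defined by $\psi(x_1),\dots,\psi(x_n)$. Summing along a path gives $S[f,g]=[\psi(f),\psi(g)]$, and therefore
\begin{equation}
ST\xi_{g,i}=[\psi(g),\psi(g)h_i]=T\psi_*\xi_{g,i}.
\end{equation}
Thus $\psi_*$ maps $\ker T$ into itself, and for the same reason so does $\psi_*^{-1}$. It follows that the orthogonal projection $Q$ onto $\ker T$ commutes with $\psi_*$, as well as with $F$.

By Lemma 2.1, $Q\ne0$. As $Q$ commutes with $F$, the vector $c=Q\xi_{1,i}$ is nonzero for some $i$. Now $\psi_*$ fixes $\xi_{1,i}$, so it fixes $c$. The coefficients of $c$ are therefore constant along $\psi$-orbits. They are square-summable, so they vanish on infinite orbits. Every element with finite $\psi$-orbit lies in $P$, so $c$ contradicts Step 1. $\Box$

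\head{Proof of Theorem 1.1.}

\smallskip
\noindent{\bf (1)} Suppose that $\Orb_\phi(u)$ has $k$ elements. By Proposition 2.2, $P$ is free of rank $s\le n$. Each of its finitely many generators is periodic, so $\phi$ restricts to an automorphism of $P$ of finite order. This order is a multiple of $k$, because $u\in P$. A suitable power of the restriction thus gives an automorphism of $F_s$ of order $k$. Extend it to $F_n=F_s*F_{n-s}$ by the identity on the second factor.

\smallskip
\noindent{\bf (2)} Suppose that $\phi$ has order $k$; we may assume $k>1$. We need an element outside all the proper subgroups $\Fix(\phi^j)$, $0<j<k$. Roots in $F$ are unique, so if one of these subgroups contains $g^t$ with $t\ne0$, then it contains $g$.

We now imitate the usual proof that a real vector space is not a finite union of proper subspaces. If the subgroups cover $F$, take an irredundant subcover $H_1,\dots,H_s$. Choose $f\notin H_1$, and choose $g\in H_1$ lying in no other $H_i$. None of $fg,fg^2,\dots,fg^s$ lies in $H_1$, so two of them lie in the same $H_i$ with $i>1$. Then $H_i$ contains $g^t$ for some $t\neq0$, hence contains $g$, a contradiction. $\Box$
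\medskip

Proposition 2.2 also yields the Bestvina--Handel theorem in its usual form. Indeed, the fixed subgroup of a finite order automorphism of a free group is a free factor \cite{DS}, so $\Fix(\phi)$ is a free factor of $P$.

\sect{3. Minimal words in $F_2$}

Let $x,y$ be the basis of $F_2$. We work with cyclic words, that is, conjugacy classes, on which $\Out(F_2)$ acts. Automorphisms are composed from right to left. Let $X(w)$ and $Y(w)$ count the letters $x^{\pm1}$ and $y^{\pm1}$ in the cyclically reduced form of $w$, and put $|w|=X(w)+Y(w)$.

Let $\Pi$ be the group of the eight signed permutations of the basis. It is generated by $\tau:x\leftrightarrow y$ and $\sigma:x\mapsto x^{-1},\ y\mapsto y$. Put
$$\alpha:x\mapsto xy,\ y\mapsto y,\qquad\qquad\beta:x\mapsto x,\ y\mapsto yx,$$
and call $\alpha^{\pm1},\beta^{\pm1}$ the {\it moves}. By Nielsen's theorem \cite[Chapter I.4]{LS}, the moves and $\Pi$ generate $\Aut(F_2)$. In $\Out(F_2)$, conjugation by $\tau$ interchanges $\alpha$ and $\beta$, and conjugation by $\sigma$ inverts both. Moreover,
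\begin{equation}
\beta\alpha^{-1}=\rho\beta^{-1}\ \text{ in }\Out(F_2),\qquad\text{where }\rho:x\mapsto y^{-1},\ y\mapsto x.
\end{equation}
Indeed, the two sides send $(x,y)$ to the conjugate pairs $(y^{-1},yx)$ and $(y^{-1},xy)$.

A {\it chain} from $u$ to $v$ is a sequence $u=w_0,w_1,\dots,w_s\in\Pi v$ in which each term is obtained from the previous one by a move. Since $\Pi$ permutes the moves by conjugation, a chain exists whenever $v$ is in the orbit of $u$.

\head{Lemma 3.1.} A shortest chain from $u$ to $v$ uses only $\alpha$ and $\beta$, or only $\alpha^{-1}$ and $\beta^{-1}$.

\head{Proof.} A product of two moves with opposite exponents is either trivial or conjugate under $\Pi$ to $\beta\alpha^{-1}$. In the latter case it is, by (2), one move followed by a permutation. Passing the permutation through the later moves gives a shorter chain. $\Box$
\medskip

Applying $\sigma$ to a chain interchanges these two alternatives, so it will be enough to consider the first.

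A cyclic word $w$ that is not a power of $y$ can be written as
$$w=x^{\varepsilon_1}y^{e_1}\cdots x^{\varepsilon_r}y^{e_r},\qquad \varepsilon_i=\pm1,\quad e_i\in\mathbb Z.$$
Put $\delta_i=(\varepsilon_i+\varepsilon_{i+1})/2\in\{0,\pm1\}$, with indices modulo $r$. The expression is cyclically reduced exactly when $\delta_i=0$ implies $e_i\ne0$, and we assume that it is. Then
\begin{equation}
\alpha^kw=x^{\varepsilon_1}y^{e_1+k\delta_1}\cdots x^{\varepsilon_r}y^{e_r+k\delta_r}\qquad(k\in\mathbb Z)
\end{equation}
is cyclically reduced as well. Let $p(w)$ be the number of $i$ with $e_i=0$. Powers of $y$ are fixed by $\alpha$, and for them we put $p(w)=0$. In all cases $\alpha$ preserves $X$, and symmetrically $\beta$ preserves $Y$. Finally, put
$$a(w)=|\alpha w|-|w|,\qquad b(w)=|\beta w|-|w|.$$

\head{Lemma 3.2.} Every cyclic word $w$ satisfies
\begin{gather}
b(w)-a(w)=Y(w)-X(w),\\
a(\alpha w)=a(w)+2p(\alpha w),\qquad b(\alpha w)=b(w)+a(\alpha w).
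\end{gather}

\head{Proof.} By (2), $X(\beta w)=X(\rho\beta^{-1}\alpha w)=Y(\beta^{-1}\alpha w)=Y(\alpha w)$. This says that $X(w)+b(w)=Y(w)+a(w)$, which is (4).

For an integer $e$, the number $|e+1|-2|e|+|e-1|$ is $2$ if $e=0$, and is $0$ otherwise. Applied to the exponents of $\alpha w$ in (3), this gives $|\alpha^2w|-2|\alpha w|+|w|=2p(\alpha w)$, the first half of (5). Using (4) twice, we get the second half:
$$b(\alpha w)-a(\alpha w)=Y(\alpha w)-X(\alpha w)=Y(w)+a(w)-X(w)=b(w).\quad\Box$$

By (5) and its image under $\tau$, we have the coordinatewise inequalities
\begin{equation}
(a,b)(\alpha w)\ge(a,\,a+b)(w),\qquad (a,b)(\beta w)\ge(a+b,\,b)(w).
\end{equation}
In particular, once $a$ and $b$ are both nonnegative, they remain so under $\alpha$ and $\beta$. Together with Lemma 3.1, this proves

\head{Lemma 3.3.} If no move shortens $u$, then the length never decreases along a shortest chain from $u$ to any $v$. In particular, $u$ is minimal. $\Box$

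\head{Proof of Theorem 1.2.} We may replace $u$ by any minimal word in its orbit. Call a cyclic word {\it alternating} if the letters $x^{\pm1}$ and $y^{\pm1}$ alternate in it, that is, if every $e_i$ is $\pm1$. Choose $u$ alternating if this is possible, and use $\tau$ to arrange that $Y(u)\ge X(u)$.

Let $v$ be a minimal cyclic word in the orbit, and let $w_0,\dots,w_s$ be a shortest chain from $u$ to $v$. Assume that it uses only $\alpha$ and $\beta$; the other case follows by applying $\sigma$. By Lemma 3.3, all the $w_i$ have length $m$. A move changes at most one of $X$ and $Y$, so both are constant along the chain.

\smallskip
\noindent{\bf (1)} {\it If $Y(u)>X(u)$, then $v\in\Pi\alpha^ku$ for some $k\in\mathbb Z$.}

Indeed, $b(w_i)>a(w_i)\ge0$ by (4), so the chain cannot use $\beta$.

\smallskip
\noindent{\bf (2)} {\it If $Y(u)=X(u)$, then $v$ lies in one of the five sets $\Pi u$, $\Pi\alpha^{\pm1}u$, $\Pi\beta^{\pm1}u$.}

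Here (4) gives $a(w_i)=b(w_i)$, and this common value is $0$ for $i<s$. Suppose that $s\ge2$ and, by symmetry, that $w_1=\alpha u$. Then $p(w_1)=0$ by (5). So no two letters $x^{\pm1}$ of $w_1$ are adjacent, and since $X=Y$, the word $w_1$ is alternating. By our choice, $u$ is alternating too. In (3), all the numbers $e_i$ and $e_i+\delta_i$ are then $\pm1$, which forces every $\delta_i$ to be $0$. Thus $w_1=u$, and the chain was not shortest. Hence $s\le1$.

\smallskip
It remains to count. In case (1), either $\alpha u=u$, or some $\delta_i$ is nonzero and the condition $|e_i+k\delta_i|\le m$ leaves at most $2m+1$ values of $k$. In case (2), $m\ge2$ and so $5\le2m+1$. The orbit therefore contains at most $8(2m+1)$ minimal cyclic words. The elements of $A(u)$ are minimal, hence cyclically reduced, so each of these cyclic words accounts for at most $m$ of them. $\Box$

\head{Proof of Corollary 1.3.} The algorithm first shortens the two input words to minimal ones, in linearly many steps. It then searches from one of them, say $u$, through length-preserving Whitehead automorphisms, recording the words already found. The search stays inside $A(u)$ and applies a bounded number of automorphisms to each word. Now apply Theorem 1.2. $\Box$

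\sect{4. The sharp bound and non-minimal words}

\noindent{\bf Proof of Proposition 1.4.}

\smallskip
\noindent{\bf (a)} For the upper bound, we show that the minimal cyclic words in the orbit form at most $m-5$ classes under $\Pi$. Choose $u$ as in the proof of Theorem 1.2. In case (2) of that proof, $m$ is even, so $m\ge10$ and $5\le m-5$.

In case (1) we may assume that $\alpha u\ne u$. Let $c_1\le\dots\le c_\nu$ be the numbers $-\delta_ie_i$ with $\delta_i\ne0$. The remaining indices mark the sign changes of the cyclic sequence $(\varepsilon_i)$, so their number is even, say $2h$. By (3),
$$|\alpha^ku|=\nu+2h+\sum_{\delta_i=0}|e_i|+\sum_{l=1}^{\nu}|k-c_l|.$$
This is least exactly when $k$ is a median of the $c_l$. For odd $\nu$ there is only one such $k$. For $\nu=2j$ there are $D+1$, where $D=c_{j+1}-c_j$, and the formula gives
$$m\ge 2j+4h+jD.$$
If $j\ge2$, then $D+1\le m/2-1\le m-5$. If $j=1$ and $h\ge1$, then again $D+1\le m-5$. If $j=1$ and $h=0$, then up to $\Pi$ the minimal words are $xy^txy^{t-D}$ with $0\le t\le D=m-2$. Inverting $y$ interchanges $t$ and $D-t$, so there are at most $\lfloor m/2\rfloor\le m-5$ classes.

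For the lower bound, put $D=m-6$ and consider the cyclic words
$$u_t=xy^txy^{t-D}xyx^{-1}y,\qquad 0\le t\le D.$$
They have length $m$, and $u_t=\alpha^tu_0$. By (3), the moves $\alpha^{\pm1}$ do not shorten $u_t$. Since $Y(u_t)=m-4>4=X(u_t)$, identity (4) for $u_t$ and $\sigma u_t$ shows that $\beta^{\pm1}$ do not shorten it either. So $u_t$ is minimal, by Lemma 3.3.

Suppose that $\pi u_t=u_{t'}$ with $\pi\in\Pi$. Counting the letters $x$, $x^{-1}$ and $y^{\pm1}$ shows that $\pi$ fixes $x$. The letter preceding the unique $x^{-1}$ then shows that $\pi$ fixes $y$, and it follows that $t=t'$. We thus have $8(m-5)$ distinct cyclic words $\pi u_t$. Each contains some letter exactly once, so its $m$ rotations are distinct.

\smallskip
\noindent{\bf (b)} If the orbit contains a word of length $m$, then it has at most $8(2m+1)$ minimal cyclic words, by the proof of Theorem 1.2. We may assume that their length is less than $m$, since otherwise that theorem applies.

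Let $v$ be a cyclic word of length $m$ in the orbit. Among all chains from minimal words to $v$, take a shortest one, $w_0,\dots,w_s$. After applying $\sigma$ if necessary, it uses only $\alpha$ and $\beta$. We have $a(w_0),b(w_0)\ge0$ and $|w_1|>|w_0|$, so (6) gives $(a,b)(w_1)\ge(1,1)$.

Apply the remaining $s-1$ moves to the pair $(1,1)$, letting $\alpha$ act by $(i,j)\mapsto(i,i+j)$ and $\beta$ by $(i,j)\mapsto(i+j,j)$. The final pair determines these moves, by Euclid's algorithm. By (6), it is at most $(a,b)(w_s)$, and this is at most $(m,m)$ because a move at most doubles the length.

Thus $v$ is determined by $w_0$, the first move, one of at most $m^2$ pairs, and an element of $\Pi$. Allowing for rotations, we obtain at most
$$8(2m+1)\cdot2\cdot m^2\cdot8\cdot m\le384m^4$$
cyclically reduced words. $\Box$

\begin{thebibliography}{99}\small

\bibitem{AJ} Y. Antol\'\i n and A. Jaikin-Zapirain, {\it The Hanna Neumann conjecture for surface groups}, Compositio Math. {\bf 158} (2022), 1850--1877.

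\bibitem{BH} M. Bestvina and M. Handel, {\it Train tracks and automorphisms of free groups}, Ann. of Math. {\bf 135} (1992), 1--51.

\bibitem{Conway} J. H. Conway, {\it The Sensual (Quadratic) Form}, Carus Math. Monographs {\bf 26}, Math. Assoc. America, 1997.

\bibitem{CR} B. Cooper and E. Rowland, {\it Classification of automorphic conjugacy classes in the free group on two generators}, Contemp. Math. {\bf 633} (2015), 13--40; arXiv:1307.8216.

\bibitem{DV} W. Dicks and E. Ventura, {\it The Group Fixed by a Family of Injective Endomorphisms of a Free Group}, Contemp. Math. {\bf 195}, Amer. Math. Soc., 1996.

\bibitem{DS} J. L. Dyer and G. P. Scott, {\it Periodic automorphisms of free groups}, Comm. Algebra {\bf 3} (1975), 195--201.

\bibitem{GLL} D. Gaboriau, G. Levitt and M. Lustig, {\it A dendrological proof of the Scott conjecture for automorphisms of free groups}, Proc. Edinburgh Math. Soc. {\bf 41} (1998), 325--332.

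\bibitem{Halmos} P. R. Halmos, {\it On automorphisms of compact groups}, Bull. Amer. Math. Soc. {\bf 49} (1943), 619--624.

\bibitem{J} A. Jaikin-Zapirain, {\it Free groups are $L^2$-subgroup rigid}, arXiv:2403.09515.

\bibitem{K1} B. Khan, {\it The structure of automorphic conjugacy in the free group of rank two}, Contemp. Math. {\bf 349} (2004), 115--196.

\bibitem{K2} B. Khan, {\it Uniform hyperbolicity of automorphism orbit graphs in rank two}, arXiv:2611.14566.

\bibitem{Luck} W. L\"uck, {\it $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, {\it Combinatorial Group Theory}, Springer, 1977.

\bibitem{MS} A. G. Myasnikov and V. Shpilrain, {\it Automorphic orbits in free groups}, J. Algebra {\bf 269} (2003), 18--27; arXiv:math/0211157.

\end{thebibliography}

\end{document}
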